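\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoint}{Theorem}
\renewcommand{\thetheoint}{\Alph{theoint}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Kloosterman paths without short sums]{Kloosterman paths of prime power moduli without short sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
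\subjclass{11T23, 11L05, 60F17, 60G17.}
\keywords{Kloosterman sums, random Fourier series, convergence in law.}

\begin{abstract}
G.~Ricotta, E.~Royer and I.~Shparlinski (2020) showed that, for fixed $b_0\neq0$ and $n\geq31$, the path traced by the partial sums of $S(a,b_0;p^n)/p^{n/2}$, with $a$ a random unit, converges in law to a random Fourier series as the prime $p$ grows. Their proof combines Korolev's bound for short Kloosterman sums with an earlier theorem of Ricotta and Royer (2018) on finite distributions. We give a short proof which uses neither result and is valid for every $n\geq2$. Its only arithmetic inputs are Sali\'e's formula and Weil's bound for sums of Legendre symbols. Together with a known estimate for complete sums, the same argument settles the case $n=1$, left open by E.~Kowalski and W.~Sawin (2016).
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

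\subsection{Background}
Let $q=p^n$ be a power of an odd prime. Write $e(z)\coloneqq\exp(2i\pi z)$ and $e_q(x)\coloneqq e(x/q)$, and let $\overline{x}$ be the inverse of $x$ modulo $q$. Given integers $a$ and $b$, put
\[
\Kl_{j;q}(a,b)\coloneqq\frac{1}{\sqrt q}\sum_{\substack{1\leq x\leq j\\ p\nmid x}}e_q(ax+b\overline{x})\qquad(0\leq j\leq q).
\]
The last of these numbers is the normalized Kloosterman sum $\Kl_q(a,b)$, which is real. Let $j_1<\dots<j_{\varphi(q)}$ be the integers of $[1,q]$ prime to $p$. The \emph{Kloosterman path} $t\mapsto\Kl_q(t;(a,b))$ is the function on $[0,1]$ which equals $\Kl_{j_i;q}(a,b)$ at $t=(i-1)/(\varphi(q)-1)$ and is affine between these points.

Fix a non-zero integer $b_0$ and choose $a$ uniformly in $(\Z/q\Z)^\times$. Then
\[
X_q\coloneqq\Kl_q(\,\cdot\,;(a,b_0))
\]
is a random element of the space $C^0([0,1],\C)$, equipped with the supremum norm.

To describe its limit, consider the probability measure
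\[
\mu\coloneqq\frac12\delta_0+\frac{\mathrm{d}x}{2\pi\sqrt{4-x^2}}
\]
on $[-2,2]$, take independent random variables $(U_h)_{h\in\Z}$ of law $\mu$, and set
\begin{equation}\label{eq_series}
\Kl(t)\coloneqq tU_0+\sum_{h\neq0}\frac{e(ht)-1}{2i\pi h}U_h.
\end{equation}
For each $t$, the symmetric partial sums converge almost surely, because the terms are independent and centered with summable variances. As usual, $\Kl$ means the version of this process with continuous paths. Its existence is reproved in Section~\ref{sec_tight}.

Kowalski and Sawin~\cite{KS} introduced these paths for $n=1$, where the Sato--Tate measure takes the place of $\mu$. Ricotta and Royer~\cite{RR} treated fixed $n\geq2$. Both papers prove that the finite distributions of $X_q$ converge, and both obtain convergence in law only after a further average over $b$. Ricotta, Royer and Shparlinski~\cite[Theorem~A]{RRS} removed this average for $n\geq31$. We know of no other proof of their theorem.

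\subsection{Our results and approach}
We give a short proof of the theorem of~\cite{RRS}, which also removes the condition $n\geq31$.

\begin{theoint}[Convergence in law]\label{theo_A}
Fix integers $b_0\neq0$ and $n\geq2$. As $p\to\infty$ through the odd primes, $X_{p^n}$ converges in law to $\Kl$ in $C^0([0,1],\C)$.
\end{theoint}

In particular the sequence $(X_{p^n})_p$ is tight, as is every sequence converging in law in a complete separable metric space. This recovers~\cite[Theorem~B]{RRS}.

The proof in~\cite{RRS} takes the finite distributions from~\cite{RR}, where they are found by means of $p$-adic expansions of square roots and Weyl differencing. It then verifies Kolmogorov's criterion by bounding a high moment of $X_q(t)-X_q(s)$ in four ranges of $t-s$. The critical range corresponds to sums of length about $\sqrt q$. It is handled by a theorem of Korolev~\cite{Kor}, which is the source of the condition $n\geq31$.

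We do not estimate increments. By completion, $X_q$ is close to a sum like~\eqref{eq_series} in which $U_h$ is replaced by $\Kl_q(a-h,b_0)$. Any fixed number of these coefficients are asymptotically independent, so the task is to show that the high frequencies are uniformly small. We cut them into dyadic blocks $\abs h\asymp M$ and \emph{square} each block before applying the triangle inequality. The fourth moment of its supremum is then controlled by the correlations of four coefficients with $h_1+h_2=h_3+h_4$. There are about $M^3$ such quadruples, against $M^4$ in the fourth moment at a given point, and this gain pays for the supremum. A saving of $1/p$ in the correlations therefore suffices at every scale, including $M\asymp\sqrt q$. One elementary lemma gives this saving and, together with Weil's bound, the asymptotic independence.

The analytic part of the argument applies equally to $n=1$.

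\begin{theoint}[Prime moduli]\label{theo_B}
Fix an integer $b_0\neq0$. As $p\to\infty$ through the odd primes, $X_p$ converges in law in $C^0([0,1],\C)$ to the series~\eqref{eq_series} formed with independent variables of Sato--Tate law $\frac1{2\pi}\sqrt{4-x^2}\,\mathrm{d}x$ on $[-2,2]$.
\end{theoint}

This case was left open in~\cite{KS} and~\cite{RRS}, and the corresponding hypothesis on short sums is listed as open in~\cite[Section~1.2]{Le}. For Theorem~\ref{theo_B} we quote an estimate which rests on the work of Deligne and Katz. It plays no part in Theorem~\ref{theo_A}.

Several of the devices below are borrowed. Squaring dyadic blocks is the classical way to sum Wiener's Fourier series for Brownian motion; see~\cite{PW} and~\cite[Chapter~1]{IM}. Fourier tails are bounded in supremum norm in~\cite{BGGK} for character sums, and in~\cite{ABL} for trace functions under a hypothesis on short sums. The limit of Kloosterman paths is identified through Fourier coefficients in~\cite[Section~6.2]{Ko}. In Lemma~\ref{lemma_roots}, the change of variables is the simplest case of the $p$-adic stationary phase method, which Mili\'cevi\'c and Zhang~\cite{MZ} apply to these sums for fixed $p$, and the product over signs comes from~\cite[Proposition~4.7]{RR}. Weil's bound is used as in~\cite[Proposition~4.8]{RR}. Our contribution is the observation that the classical block argument needs so little independence that complete sums alone supply it.

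\subsection{Organization of the paper}
Section~\ref{sec_back} carries out the completion. Section~\ref{sec_products} contains the arithmetic, and Section~\ref{sec_tight} bounds the high frequencies. Both theorems are deduced in Section~\ref{sec_proofs}.

\subsection{Notation}
We discard finitely many primes and assume that $p\nmid2b_0$. Implied constants depend only on the parameters shown as subscripts. The supremum norm on $[0,1]$ is $\norm{\cdot}$. The symbol $\E$ denotes expectation, which for a function of $a$ is its average over $(\Z/q\Z)^\times$. For $h\in\Z$, we let $K_h$ be the real random variable
\[
K_h(a)\coloneqq\Kl_q(a-h,b_0).
\]
For a sequence $Z=(Z_h)_{h\in\Z}$ and an integer $H\geq1$, we put
\[
S_H(Z)(t)\coloneqq\sum_{\abs h<H}Z_h\int_0^te(hu)\,\mathrm{d}u.
\]
Thus the $S_H(U)$ are the symmetric partial sums of~\eqref{eq_series}.

\section{Background on the Kloosterman path}\label{sec_back}

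For $0<\abs h<q/2$, define
\begin{equation}\label{eq_c}
c_h\coloneqq\frac{1}{q(1-e_q(-h))},\qquad\text{so that}\qquad\abs{c_h}=\frac1{2q\abs{\sin(\pi h/q)}}\leq\frac1{4\abs h}.
\end{equation}
The high frequencies of the path are collected in
\[
T_H(t)\coloneqq\sum_{H\leq\abs h<q/2}c_hK_he(ht).
\]

\begin{lemma}[Completion]\label{lemma_completion}
For $n\geq1$, $1\leq H<q/2$ and every $a$,
\[
\norm{X_q-S_H(K)}\leq2\norm{T_H}+O\left(\frac1{\sqrt q}+\frac{H^2}{q}\right).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma_completion}]
Let $t\in[0,1]$ and $N=\lfloor qt\rfloor$. At time $t$ the path lies on its $i$-th segment, where $i=\varphi(q)t+O(1)$. Moreover
\[
j_i=i+\left\lfloor\frac{i-1}{p-1}\right\rfloor=\frac{pi}{p-1}+O(1)=N+O(1).
\]
Every segment has length $q^{-1/2}$, so $X_q(t)=\Kl_{N;q}(a,b_0)+O(q^{-1/2})$. By the orthogonality of additive characters,
\[
\Kl_{N;q}(a,b_0)=\sum_{\abs h<q/2}K_h\cdot\frac1q\sum_{x=1}^Ne_q(hx).
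\]
For $\abs h<H$, the coefficient of $K_h$ is a Riemann sum, equal to $\int_0^te(hu)\,\mathrm{d}u+O(H/q)$. We have $\abs{K_h}\leq2$, by~\eqref{eq_salie} below if $n\geq2$ and by Weil's bound for Kloosterman sums if $n=1$. These terms thus contribute $S_H(K)(t)+O(H^2/q)$. For $\abs h\geq H$, the coefficient is a geometric sum, equal to $c_h(e(hN/q)-1)$. These terms contribute $T_H(N/q)-T_H(0)$.
\end{proof}

\section{On products of shifted Kloosterman sums}\label{sec_products}

In this section $n\geq2$. We prove the following two properties of the coefficients $K_h$.

\begin{proposition}[Approximate independence]\label{propo_products}
\leavevmode
\begin{enumerate}
\item If $h_1$ is congruent modulo $p$ to none of $h_2,h_3,h_4$, then
\[
\E(K_{h_1}K_{h_2}K_{h_3}K_{h_4})\ll p^{-1}.
\]
\item For fixed $H$, the vector $(K_h)_{\abs h<H}$ converges in law to $(U_h)_{\abs h<H}$ as $p\to\infty$.
\end{enumerate}
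\end{proposition}

We use two textbook facts. Let $\varepsilon_q$ be $1$ or $i$ according as $q\equiv1$ or $3\pmod4$. For a unit $x$ modulo $q$, put $\psi(x)\coloneqq\varepsilon_q\bigl(\frac xq\bigr)e_q(2x)$, where $\bigl(\frac{\cdot}{q}\bigr)$ is the Jacobi symbol. Then $\abs{\psi(x)}=1$ and $\psi(-x)=\psi(x)^{-1}$. Sali\'e's formula~\cite[Chapter~12, (12.39)]{IK} reads
\begin{equation}\label{eq_salie}
K_h(a)=\sum_{\substack{x\in(\Z/q\Z)^\times\\ x^2=b_0(a-h)}}\psi(x).
\end{equation}
This sum has two terms, at opposite values of $x$, if $b_0(a-h)$ is a non-zero square modulo $p$. It is empty otherwise. Next, Weil's bound~\cite[Chapter~11]{IK} states that
\begin{equation}\label{eq_weil}
\biggl|\sum_{a\in\F_p}\left(\frac{f(a)}p\right)\biggr|\leq(\deg f-1)\sqrt p
\end{equation}
for every non-constant squarefree $f\in\F_p[X]$.

Given integers $h_1,\dots,h_k$, let $\cV$ be the set of tuples $(a,x_1,\dots,x_k)$ of units modulo $q$ such that $x_i^2=b_0(a-h_i)$ for every $i$.

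\begin{lemma}\label{lemma_roots}
Let $m_1,\dots,m_k$ be integers. If $p\nmid m_1$ and $h_1\not\equiv h_i\pmod p$ for all $i\geq2$, then
\[
\frac1{\varphi(q)}\sum_{\cV}\psi(x_1)^{m_1}\cdots\psi(x_k)^{m_k}\ll_k\frac1p.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma_roots}]
For $\lambda\in\F_p$, let $\cV_\lambda$ be the subset of $\cV$ on which $\sum_im_i\overline{x_i}\equiv\lambda\pmod p$. Consider the substitution
\[
a\mapsto a+2p^{n-1},\qquad x_i\mapsto x_i+b_0\overline{x_i}p^{n-1}.
\]
Since $n\geq2$, it preserves the equations of $\cV$ and all residues modulo $p$. Its $p$-th iterate is the identity, so it permutes $\cV_\lambda$. On that set it multiplies the summand by $e_p(2b_0\lambda)$. The sum over $\cV_\lambda$ therefore vanishes for $\lambda\neq0$, and it suffices to show that $\abs{\cV_0}\ll_kp^{n-1}$.

The polynomial
\[
\prod_{\epsilon\in\{\pm1\}^k}(\epsilon_1m_1Y_1+\dots+\epsilon_km_kY_k)
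\]
is even in each variable. It thus equals $Q(Y_1^2,\dots,Y_k^2)$, where $Q$ is an integral form of degree $2^{k-1}$. Define polynomials in $\F_p[X]$ by
\[
L_i(X)\coloneqq\prod_{j\neq i}(X-h_j),\qquad R(X)\coloneqq Q(L_1(X),\dots,L_k(X)).
\]
At a point of $\cV_0$, the form $Q$ vanishes modulo $p$ at $(\overline{x_i}^{\,2})_i$. Multiplying this vector by $b_0\prod_j(a-h_j)$ gives $(L_i(a))_i$, whence $R(a)=0$. But $R$ is not the zero polynomial, because
\[
R(h_1)=Q(L_1(h_1),0,\dots,0)=\pm\left(m_1^2L_1(h_1)\right)^{2^{k-1}}\neq0.
\]
So $a$ lies in at most $\deg R\leq(k-1)2^{k-1}$ classes modulo $p$. Each class contains $p^{n-1}$ values of $a$, and each value gives at most $2^k$ points of $\cV$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo_products}]
By~\eqref{eq_salie}, assertion (1) is Lemma~\ref{lemma_roots} with $k=4$ and all $m_i=1$.

The variables in (2) lie in $[-2,2]$, so it is enough to prove that the mixed moments converge. Fix distinct integers $h_1,\dots,h_k$ and integers $r_1,\dots,r_k\geq1$. Take $p$ larger than every $r_i$ and every $\abs{h_i-h_j}$. When the sum~\eqref{eq_salie} is not empty, it equals $\psi(x)+\psi(x)^{-1}$ for each of the two roots $x$. Hence
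\[
\E\prod_{i=1}^kK_{h_i}^{r_i}=\frac1{\varphi(q)}\sum_{\cV}\prod_{i=1}^k\frac12\left(\psi(x_i)+\psi(x_i)^{-1}\right)^{r_i}.
\]
Expand the product as a Laurent polynomial in the $\psi(x_i)$. Each non-constant monomial contributes $o(1)$ by Lemma~\ref{lemma_roots}, after renumbering so that $m_1\neq0$. For $r\geq1$, the constant term of $\frac12(z+z^{-1})^r$ is
\[
\frac1{2\pi}\int_0^\pi(2\cos\theta)^r\,\mathrm{d}\theta=\int x^r\,\mathrm{d}\mu(x).
\]
Finally, counting square roots and then using~\eqref{eq_weil}, we find
\[
\frac{\abs{\cV}}{\varphi(q)}=\frac1p\sum_{a\in\F_p}\prod_{i=1}^k\left(1+\left(\frac{b_0(a-h_i)}p\right)\right)+O_k\left(\frac1p\right)=1+O_k\left(\frac1{\sqrt p}\right).
\]
The mixed moment therefore tends to $\prod_i\E(U_{h_i}^{r_i})$, as required.
\end{proof}

\section{On the high frequencies via dyadic blocks}\label{sec_tight}

The next proposition takes the place of a tightness criterion.

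\begin{proposition}[Uniform truncation]\label{propo_tail}
Fix $n\geq2$. If $H$ is a power of $2$, then
\[
\limsup_{p\to\infty}\E\norm{X_q-S_H(K)}\ll H^{-1/4}\qquad\text{and}\qquad\E\norm{\Kl-S_H(U)}\ll H^{-1/4}.
\]
\end{proposition}

Both bounds come from one inequality.

\begin{lemma}\label{lemma_block}
Let $\cI$ be a set of $M$ consecutive integers. For $h\in\cI$, let $Z_h$ be a bounded real random variable and let $w_h\in\C$ satisfy $\abs{w_h}\leq1/M$. Then $P(t)\coloneqq\sum_{h\in\cI}w_hZ_he(ht)$ satisfies
\[
\left(\E\norm P\right)^4\leq\frac2{M^3}\sum_{\substack{h_1,\dots,h_4\in\cI\\ h_1+h_2=h_3+h_4}}\abs{\E(Z_{h_1}Z_{h_2}Z_{h_3}Z_{h_4})}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma_block}]
Write $P(t)^2=\sum_rA_re(rt)$, where
\[
A_r=\sum_{h_1+h_2=r}w_{h_1}w_{h_2}Z_{h_1}Z_{h_2}
\]
and $r$ takes fewer than $2M$ values. By the Cauchy--Schwarz inequality,
\[
\norm P^4\leq\Bigl(\sum_r\abs{A_r}\Bigr)^2\leq2M\sum_r\abs{A_r}^2.
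\]
Expand $\abs{A_r}^2$, take expectations, and bound each product of four weights by $M^{-4}$. The result follows since $(\E\norm P)^4\leq\E(\norm P^4)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propo_tail}]
Put $c_h=0$ for $\abs h>q/2$. Split $T_H$ into blocks $P$ with frequencies in $\cI=\pm\{M,\dots,2M-1\}$, where $M$ runs over the powers of $2$ in $[H,q/2)$. By~\eqref{eq_c}, Lemma~\ref{lemma_block} applies to each block, with $Z_h=K_h$ and $w_h=c_h$.

The sum in that lemma has at most $M^3$ terms. At most $3M^2(1+M/p)$ of them have $h_1\equiv h_j\pmod p$ for some $j\geq2$: choose $j$, then $h_1$, then $h_j$, then one more entry, after which the last is determined. Each of these terms is at most $16$. Every other term is $O(1/p)$ by Proposition~\ref{propo_products}(1). Hence
\begin{equation}\label{eq_block}
\left(\E\norm P\right)^4\ll\frac1M+\frac1p.
\end{equation}
Taking fourth roots and summing over the $O(\log q)$ blocks, we obtain
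\begin{equation}\label{eq_tail}
\E\norm{T_H}\ll H^{-1/4}+p^{-1/4}\log q.
\end{equation}
As $\log q=n\log p$, the first bound follows from Lemma~\ref{lemma_completion}.

Now take $Z_h=U_h$ and $w_h=1/(2i\pi h)$ on the same sets $\cI$, for any power of two $M$. The $U_h$ are independent and centered, so a term vanishes unless $h_1\in\{h_2,h_3,h_4\}$. This leaves at most $3M^2$ terms, and $\E\norm P\ll M^{-1/4}$. The function $S_{2M}(U)-S_M(U)$ is the sum of $P-P(0)$ over the two blocks, so
\[
\sum_{M=H,2H,4H,\dots}\E\norm{S_{2M}(U)-S_M(U)}\ll H^{-1/4}.
\]
Thus, almost surely, $S_{2^j}(U)$ converges uniformly. Its limit is the continuous version $\Kl$ of~\eqref{eq_series}, and the second bound follows by the triangle inequality.
\end{proof}

\section{Proof of Theorems~\ref{theo_A} and~\ref{theo_B}}\label{sec_proofs}

\begin{proof}[Proof of Theorem~\ref{theo_A}]
By the portmanteau theorem, it suffices to show that $\E F(X_q)\to\E F(\Kl)$ for every bounded $1$-Lipschitz real function $F$ on $C^0([0,1],\C)$. For $H$ a power of $2$,
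\begin{multline*}
\abs{\E F(X_q)-\E F(\Kl)}\leq\E\norm{X_q-S_H(K)}\\
+\abs{\E F(S_H(K))-\E F(S_H(U))}+\E\norm{S_H(U)-\Kl}.
\end{multline*}
Since $F(S_H(Z))$ is a bounded continuous function of $(Z_h)_{\abs h<H}$, the middle term tends to $0$ as $p\to\infty$, by Proposition~\ref{propo_products}(2). By Proposition~\ref{propo_tail}, the upper limit of the left-hand side is therefore $O(H^{-1/4})$. Let $H\to\infty$.
\end{proof}

\begin{remark}
The size of $n$ matters only in~\eqref{eq_tail}. The same proof thus allows $n$ to vary with $p$, provided that $2\leq n=o(p^{1/4}/\log p)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo_B}]
Let $(W_h)_{h\in\F_p}$ be independent Sato--Tate variables. For all $h_1,\dots,h_k\in\F_p$, distinct or not, one has
\[
\frac1{p-1}\sum_{a\in\F_p^\times}\prod_{i=1}^k\Kl_p(a-h_i,1)=\E(W_{h_1}\cdots W_{h_k})+O_k(p^{-1/2});
\]
see~\cite[Corollary~3.3]{FKM} and~\cite[Section~2]{KS}. Since $K_h(a)=\Kl_p(b_0a-b_0h,1)$, this gives Proposition~\ref{propo_products} for $n=1$, with $p^{-1/2}$ in place of $p^{-1}$ and with Sato--Tate variables as the $U_h$. These are again centered and bounded by $2$. In the proof of Proposition~\ref{propo_tail}, the term $1/p$ of~\eqref{eq_block} becomes $p^{-1/2}$, so that~\eqref{eq_tail} becomes
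\[
\E\norm{T_H}\ll H^{-1/4}+p^{-1/8}\log p.
\]
The last term still tends to $0$. Proposition~\ref{propo_tail} therefore holds for $n=1$, and the proof of Theorem~\ref{theo_A} applies unchanged.
\end{proof}

\end{document}
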